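\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vt}{\vartheta}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sums of squares from an elliptic addition formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sums of squares, theta function, Christoffel--Darboux kernel, Meixner polynomial, Schur $Q$-polynomial}
\subjclass[2020]{Primary 11E25; Secondary 15A15, 33C45, 33E05}

\begin{abstract}
We prove an explicit formula for sums of $4m(m-1)+rm$ squares, where $r=2,4,6$ or $8$. When $m$ is a positive integer, $r=4$ and $r=8$ give Milne's formulas, while $r=2$ and $r=6$ give new families extending Jacobi's two and six squares formulas. We show that no other number of squares admits such a formula with a polynomial kernel. Our identity remains valid for complex $m$, and then covers every number of squares. We also obtain formulas for $4m^2/d$ and $4m(m+1)/d$ squares, as was asked for by Rosengren.
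\end{abstract}

\maketitle

\section{Introduction}

Write $\square_N(n)$ for the number of vectors $x\in\mathbb Z^N$ with $x_1^2+\dots+x_N^2=n$, so that
\begin{equation}\label{gf}
\sum_{n=0}^\infty\square_N(n)q^n=\square(q)^N,\qquad \square(q)=\sum_{n=-\infty}^\infty q^{n^2}.
\end{equation}
Let $\chi$ be the non-trivial Dirichlet character modulo $4$. The classical formulas for two, four, six and eight squares, all found in Jacobi's work, are
\begin{subequations}\label{jac}
\begin{align}
\label{j2}\square_2(n)&=4\sum_{kl=n}\chi(l),\\
\label{j4}\square_4(n)&=8\sum_{kl=n}(-1)^{(k-1)(l-1)}k,\\
\label{j6}\square_6(n)&=4\sum_{kl=n}\chi(l)(4k^2-l^2),\\
\label{j8}\square_8(n)&=16\sum_{kl=n}(-1)^{k(l-1)}k^3.
\end{align}
\end{subequations}
Unless we say otherwise, summation variables called $k$ and $l$ are positive integers.

Milne \cite{m} extended \eqref{j4} and \eqref{j8} to $4m^2$ and $4m(m+1)$ squares. His formulas are sums over the solutions of
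\begin{equation}\label{kl}
k_1l_1+\dots+k_sl_s=n,\qquad s\leq m,
\end{equation}
with explicit polynomial weights. Their analogues for triangular numbers were conjectured by Kac and Wakimoto \cite{kw} and proved by Milne and by Zagier \cite{z}. Further proofs are due to Ono \cite{o} and to Long and Yang \cite{ly}; see also the survey \cite{ck}. Rosengren \cite{r2} deduced Milne's formulas from elliptic pfaffians. He identified the weights with values of Schur $Q$-polynomials and with correlation functions, that is, with determinants of Christoffel--Darboux kernels.

Less is known about extensions of \eqref{j2} and \eqref{j6}. Milne \cite{m} carried Jacobi's analysis of two and six squares over to $12$ and $20$ squares. He also announced the existence of families for $M^2$ and $M(M+1)$ squares, but we know of no published explicit form of them. Rosengren \cite[Theorem 6.1]{r2} stated, without proof, a long formula for $2m^2$ squares that contains \eqref{j2}. He proposed finding formulas for $4m^2/d$ and $4m(m+1)/d$ squares, parallel to his results on triangular numbers \cite{r1}, but found the computations hard to carry out. For triangular numbers there is also an identity of Kac and Wakimoto with $2m(2m+1)$ summands, for which we refer to Matsusaka and Suzuki \cite{ms1,ms2}.

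A different line of work starts from the conjectures of Chan and Chua \cite{cc}, which express powers of $\square(q)$ through products of two Eisenstein series; see \cite{fy,ik,t}. These formulas need only $s\leq 2$. However, their coefficients are found by solving a linear system for each $N$, and we know of no closed expression for them. We are concerned here with formulas in which, as in Milne's, every coefficient is explicit.

Our main result, Theorem \ref{main}, extends all four identities \eqref{jac} at once. In terms of the polynomials $M_p(u)={}_2F_1(-p,(1-u)/2;1;2)$, the extension of \eqref{j2} reads
\begin{multline}\label{intro}
\square_{4m^2-2m}(n)=\sum_{s=1}^m\frac{4^s}{s!}\sum_{k_1l_1+\dots+k_sl_s=n}\chi(l_1\dotsm l_s)\\
\times\det_{1\leq i,j\leq s}\left(\sum_{p=0}^{m-1}M_{2p}(2k_i+l_i)M_{2p}(2k_j-l_j)\right).
\end{multline}
Replacing $M_{2p}$ by $M_{2p+1}$ gives $\square_{4m^2+2m}(n)$ and extends \eqref{j6}. Thus, with the same bound $s\leq m$ as in \eqref{kl}, we obtain each of
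\begin{equation}\label{list}
N=4m^2-2m,\qquad 4m^2,\qquad 4m^2+2m,\qquad 4m^2+4m.
\end{equation}

One would like to have such a formula for every $N$. We give three results on this question. First, Theorem \ref{all} shows that our formulas, Milne's included, hold for every complex $m$ once the bound $s\leq m$ is dropped. This gives an explicit finite sum for $\square_N(n)$ for all $N$, even or odd. Second, Theorem \ref{conv} shows that \eqref{list} is the complete list of cases where a formula of the same shape exists with a polynomial kernel. Third, if roots of unity are allowed in the weights, then $s$ can be bounded independently of $n$ for every even $N$, see Theorem \ref{roots}. Together with the new families, this provides formulas with $s\leq m$ for all the numbers $4m^2/d$ and $4m(m+1)/d$ in Rosengren's problem. We also give a short formula for $2m^2$ squares, Corollary \ref{two}.

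Several ideas in the proofs have earlier sources. Evaluating a determinant of moments by means of an addition formula goes back to Stieltjes and Rogers \cite{ro}, and for Milne's two families our argument is close to his use of continued fractions. For the other two families the determinants are not of Hankel type. They involve two different linear forms in $k$ and $l$, as do the triangular number identities in \cite{kw,ms1,ms2}. The passage from determinants to Christoffel--Darboux kernels follows \cite{r2}. Interpolation in $m$ is the device by which Han \cite{h} derived the Nekrasov--Okounkov formula from Macdonald's identities.

\section{Preliminaries}

\subsection{Theta functions}

We take $0<q<1$, and regard the resulting identities also as identities between power series in $q$. The imaginary unit is written $\ii$. As in \cite[Chapter XXI]{ww}, let
\begin{align*}
\vt_1(x)&=2\sum_{n=0}^\infty(-1)^nq^{(n+\frac12)^2}\sin(2n+1)x,&\vt_2(x)&=\vt_1(x+\pi/2),\\
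\vt_3(x)&=\sum_{n=-\infty}^\infty q^{n^2}e^{2\ii nx},&\vt_4(x)&=\vt_3(x+\pi/2).
\end{align*}
An omitted argument is understood to be $0$. Then $\vt_1'=\vt_2\vt_3\vt_4$. We put
$$z=\vt_3^2=\square(q)^2,\qquad h(x)=\frac{\vt_2(x)\vt_4(x)}{\vt_2\vt_4},\qquad t(x)=\frac{\vt_1(x)\vt_3(x)}{z\,\vt_2(x)\vt_4(x)}.$$
The function $h$ is even with $h(0)=1$, and $t$ is odd. In this notation, two of Jacobi's addition formulas \cite[Chapter XXI, Miscellaneous Examples]{ww} read
\begin{subequations}
\begin{align}
\label{a1}\frac{\vt_2(x-y)\vt_4(x+y)}{\vt_2\vt_4}&=h(x)h(y)\big(1+z^2t(x)t(y)\big),\\
\label{a2}\frac{\vt_1(x-y)\vt_3(x+y)}{\vt_2\vt_4}&=z\,h(x)h(y)\big(t(x)-t(y)\big).
\end{align}
\end{subequations}
Dividing \eqref{a2} by $x-y$ and letting $y\to x$ gives
\begin{equation}\label{dup}
\vt_3\,\vt_3(2x)=z\,h(x)^2t'(x).
\end{equation}
In particular, $t'(0)=1$.

We need three classical Fourier expansions, valid for $x$ and $y$ near $0$. The first two are
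\begin{equation}\label{ld}
\begin{split}
\frac{\vt_2'(x)}{\vt_2(x)}&=-\tan x+4\sum_{k=1}^\infty\frac{(-1)^kq^{2k}}{1-q^{2k}}\sin 2kx,\\
\frac{\vt_4'(x)}{\vt_4(x)}&=4\sum_{k=1}^\infty\frac{q^{k}}{1-q^{2k}}\sin 2kx.
\end{split}
\end{equation}
The third is Kronecker's identity, which is contained in Ramanujan's ${}_1\psi_1$ summation \cite[Eq.\ (5.2.1)]{gr}:
\begin{equation}\label{kr}
\begin{split}
\frac{\vt_1'\,\vt_3(x+y)}{\vt_2(x)\vt_4(y)}&=\sum_{n=-\infty}^\infty\frac{2e^{2\ii ny}}{q^ne^{\ii x}+q^{-n}e^{-\ii x}}\\
&=\frac1{\cos x}+4\sum_{k,l}\chi(l)q^{kl}\cos(lx+2ky).
\end{split}
\end{equation}

\subsection{Meixner polynomials}

We use a parameter $\beta\in\{1,2\}$, which is suppressed from the notation. Let
\begin{equation}\label{mp}
M_p(u)={}_2F_1\left(-p,\tfrac12(\beta-u);\beta;2\right)=\sum_{j\geq0}\binom pj\binom{(u-\beta)/2}{j}\frac{2^j}{(j+1)^{\beta-1}}.
\end{equation}
This is a Meixner polynomial \cite[\S 1.9]{ks} of degree $p$ in $u$, with generating function
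\begin{equation}\label{mg}
\sum_{p=0}^\infty(p+1)^{\beta-1}M_p(u)\xi^p=\frac{(1+\xi)^{(u-\beta)/2}}{(1-\xi)^{(u+\beta)/2}}.
\end{equation}
From \eqref{mg} and \eqref{mp}, respectively, we see that
\begin{equation}\label{ms}
M_p(-u)=(-1)^pM_p(u),\qquad M_p(\beta+2c)=M_c(\beta+2p),\quad c=0,1,2,\dots.
\end{equation}
For $\beta=1$, the first five polynomials are
$$1,\qquad u,\qquad\frac{u^2+1}2,\qquad\frac{u^3+5u}6,\qquad\frac{u^4+14u^2+9}{24}.$$

\subsection{Fredholm expansions}

The following fact is standard.

\begin{lemma}\label{fl}
Let $(u_\pi,v_\pi)$ be a countable family of points in $\mathbb C^2$. Let $c_\pi\in\mathbb C[[q]]$ be such that, for each $n$, all but finitely many $c_\pi$ are divisible by $q^n$. If $K(u,v)=\sum_{j=1}^m\phi_j(u)\psi_j(v)$, then
\begin{multline*}
\det_{1\leq i,j\leq m}\left(\delta_{ij}+\sum_\pi c_\pi\phi_i(u_\pi)\psi_j(v_\pi)\right)\\
=\sum_{s=0}^\infty\frac1{s!}\sum_{\pi_1,\dots,\pi_s}c_{\pi_1}\dotsm c_{\pi_s}\det_{1\leq i,j\leq s}\big(K(u_{\pi_i},v_{\pi_j})\big).
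\end{multline*}
All determinants on the right with $s>m$ vanish.
\end{lemma}

\begin{proof}
Working modulo $q^n$, we may assume that the family is finite. The left-hand side is $\det(1+UV)$, where $U_{i\pi}=\phi_i(u_\pi)$ and $V_{\pi j}=c_\pi\psi_j(v_\pi)$. It equals $\det(1+VU)$, which is the sum of the principal minors of $VU$. Since $(VU)_{\pi\pi'}=c_\pi K(u_{\pi'},v_\pi)$, this is the right-hand side. The last statement holds since any matrix $(K(u_i,v_j))$ has rank at most $m$.
\end{proof}

\section{From an addition formula to determinants}

To each pair $(k,l)$ of positive integers we attach three integers $w$, $u$ and $v$. We also introduce two even functions $f$ and $g$, with $f(0)=g(0)=1$. They depend on $\beta$ as follows:
\begin{equation}\label{tab}
\begin{array}{c|ccc|cc}
\beta&w_{kl}&u_{kl}&v_{kl}&f&g\\\hline
1&4\chi(l)&2k+l&2k-l&ht'&1/h\\
2&8(-1)^{(k-1)(l-1)}k&2k&(-1)^{l-1}2k&t'&t'
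\end{array}
\end{equation}

\begin{lemma}\label{key}
For $x$ and $y$ near $0$,
\begin{equation}\label{ke}
\frac{z^\beta f(x)g(y)}{\big(1+z^2t(x)t(y)\big)^\beta}=\frac1{\cos^\beta(x-y)}+\sum_{k,l}w_{kl}\,q^{kl}\cos(u_{kl}x+v_{kl}y).
\end{equation}
\end{lemma}

\begin{proof}
For $\beta=1$, replace $(x,y)$ by $(x-y,x+y)$ in \eqref{kr}. The right-hand side becomes that of \eqref{ke}. By \eqref{a1} and \eqref{dup}, the left-hand side becomes
$$\frac{\vt_3\,\vt_3(2x)}{h(x)h(y)\big(1+z^2t(x)t(y)\big)}=\frac{z\,h(x)t'(x)}{h(y)\big(1+z^2t(x)t(y)\big)}.$$
For $\beta=2$, apply $\partial_x\partial_y$ to the logarithm of \eqref{a1}. This gives
\begin{equation}\label{k2}
\frac{z^2t'(x)t'(y)}{\big(1+z^2t(x)t(y)\big)^2}=(\log\vt_4)''(x+y)-(\log\vt_2)''(x-y).
\end{equation}
By \eqref{ld}, the right-hand side is $1/\cos^2(x-y)$ plus
$$8\sum_{k,\ l\text{ odd}}kq^{kl}\cos2k(x+y)+8\sum_{k,\ l\text{ even}}(-1)^{k-1}kq^{kl}\cos2k(x-y),$$
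as required.
\end{proof}

Define linear functionals $\mu$ and $\lambda$ on $\mathbb C[u,v]$ by
\begin{align*}
\mu\big(e^{\ii(ux+vy)}\big)&=\frac1{\cos^\beta(x-y)},\\
\lambda(P)&=\frac12\sum_{k,l}w_{kl}\,q^{kl}\big(P(u_{kl},v_{kl})+P(-u_{kl},-v_{kl})\big),
\end{align*}
where the first equation is read coefficientwise in $x$ and $y$. Let $\nu=\mu+\lambda$. The series in \eqref{ke} converges uniformly in a complex neighbourhood of the origin, so the right-hand side of \eqref{ke} is $\nu(e^{\ii(ux+vy)})$. Write
$$f(x)t(x)^p=\sum_aF_{ap}x^a,\qquad g(y)t(y)^p=\sum_bG_{bp}y^b.$$
Expanding the left-hand side of \eqref{ke} by the binomial theorem, we find that
\begin{equation}\label{ldu}
\nu(u^av^b)=\frac{a!\,b!}{\ii^{a+b}}\sum_{p\geq0}(-1)^p(p+1)^{\beta-1}z^{\beta+2p}F_{ap}G_{bp}.
\end{equation}
Since $f$ and $g$ are even and $t$ is odd, $F_{ap}=G_{ap}=0$ unless $a-p$ is even and non-negative. Moreover, $F_{pp}=G_{pp}=1$.

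Call a finite set $S$ of non-negative integers \emph{closed} if $p\in S$ and $p\geq2$ imply $p-2\in S$. When $a$ and $b$ lie in a closed set $S$, only terms with $p\in S$ contribute to \eqref{ldu}. That equation then writes the matrix $(\nu(u^av^b))_{a,b\in S}$ as a product of diagonal and unitriangular matrices. Taking determinants gives the following result.

\begin{proposition}\label{dp}
For any closed set $S$,
$$\det_{a,b\in S}\big(\nu(u^av^b)\big)=\prod_{p\in S}p!\,(p+\beta-1)!\,z^{\beta+2p}.$$
\end{proposition}

We write $r\in\{2,4,6,8\}$ as
$$r=2\beta+4\ep,\qquad\beta\in\{1,2\},\quad\ep\in\{0,1\}.$$
For $S=\{\ep,\ep+2,\dots,\ep+2m-2\}$,
\begin{equation}\label{ex}
\prod_{p\in S}z^{\beta+2p}=\square(q)^{4m(m-1)+rm}.
\end{equation}
Let $e_n$ be defined by $1/\cos^{\beta}x=\sum_ne_nx^{2n}/(2n)!$. These are the secant numbers $1,1,5,61,\dots$ when $\beta=1$ and the tangent numbers $1,2,16,272,\dots$ when $\beta=2$. Since $\mu(u^{2i+\ep}v^{2j+\ep})=(-1)^{i+j}e_{i+j+\ep}$, Proposition \ref{dp} takes the following form.

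\begin{theorem}\label{det}
For $r\in\{2,4,6,8\}$ and $m$ a positive integer,
\begin{multline*}
\square(q)^{4m(m-1)+rm}=\prod_{j=0}^{m-1}\frac1{(2j+\ep)!\,(2j+\ep+\beta-1)!}\\
\times\det_{0\leq i,j\leq m-1}\left((-1)^{i+j}e_{i+j+\ep}+\sum_{k,l}w_{kl}\,u_{kl}^{2i+\ep}v_{kl}^{2j+\ep}q^{kl}\right).
\end{multline*}
\end{theorem}

For $r=4$ and $r=8$ these are Milne's Hankel determinants \cite[Theorems 5.3 and 5.5]{m}.

\begin{remark}
The exponents $4m^2\pm2m$ are precisely the doubles of the positive triangular numbers. By Gauss' theorem on sums of three triangular numbers, every positive even power of $\square(q)$ is therefore a product of at most three of the expressions with $r=2$ or $r=6$.
\end{remark}

\section{Christoffel--Darboux kernels and sums of squares}

\subsection{Four infinite families}

We first diagonalize $\mu$. If $\xi=\ii\tan x$, the right-hand side of \eqref{mg} is $e^{\ii ux}\cos^\beta x$. With $\eta=\ii\tan y$,
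$$\mu\big(e^{\ii(ux+vy)}\big)\cos^\beta x\cos^\beta y=\frac1{(1+\tan x\tan y)^\beta}=\frac1{(1-\xi\eta)^\beta}.$$
Comparing coefficients of $\xi^a\eta^b$ gives
\begin{equation}\label{or}
(a+1)^{\beta-1}\mu\big(M_a(u)M_b(v)\big)=\delta_{ab}.
\end{equation}

If $S$ is closed then, by \eqref{ms}, $(M_p(u))_{p\in S}$ and $(u^p)_{p\in S}$ are bases for the same space. We make this change of basis in the rows and columns of Proposition \ref{dp}, and multiply row $a$ by $(a+1)^{\beta-1}$. By \eqref{or}, the result is
\begin{equation}\label{one}
\prod_{p\in S}z^{\beta+2p}=\det_{a,b\in S}\Big(\delta_{ab}+(a+1)^{\beta-1}\lambda\big(M_a(u)M_b(v)\big)\Big),
\end{equation}
up to a factor independent of $q$. Letting $q\to0$ shows that this factor is $1$.

Take $S=\{\ep,\ep+2,\dots,\ep+2m-2\}$. Then the two terms in the definition of $\lambda$ agree, and we may apply Lemma \ref{fl} with $\pi=(k,l)$ and $c_\pi=w_{kl}q^{kl}$. The kernel that appears is the Christoffel--Darboux kernel
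\begin{equation}\label{cd}
K_m(u,v)=\sum_{j=0}^{m-1}(2j+\ep+1)^{\beta-1}M_{2j+\ep}(u)M_{2j+\ep}(v).
\end{equation}
Using \eqref{ex} and taking the coefficient of $q^n$, we obtain our main result.

\begin{theorem}\label{main}
Let $r\in\{2,4,6,8\}$, let $m$ be a positive integer and let $N=4m(m-1)+rm$. Then, for $n>0$,
\begin{equation}\label{mf}
\square_N(n)=\sum_{s\geq1}\frac1{s!}\sum_{k_1l_1+\dots+k_sl_s=n}\,\prod_{i=1}^sw_{k_il_i}\det_{1\leq i,j\leq s}\big(K_m(u_{k_il_i},v_{k_jl_j})\big),
\end{equation}
where $w$, $u$, $v$ are given by \eqref{tab} and $K_m$ by \eqref{cd}. All terms with $s>m$ vanish.
\end{theorem}

The case $m=1$ is \eqref{jac}, and the case $r=2$ is \eqref{intro}. When $\beta=2$, the determinant equals
$$\prod_{i=1}^s(-1)^{\ep(l_i-1)}\det_{1\leq i,j\leq s}\big(K_m(2k_i,2k_j)\big),$$
which vanishes unless the $k_i$ are distinct. We then recover Milne's formulas in the form \cite[Theorem 4.4]{r2}, with the correlation functions written as determinants.

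To illustrate the new families, let $m=2$. With $u=2k+l$ and $v=2k-l$, and similarly for the indexed variables,
\begin{align*}
\square_{12}(n)&=\sum_{kl=n}\chi(l)\big(4+(u^2+1)(v^2+1)\big)\\
&\quad+2\sum_{k_1l_1+k_2l_2=n}\chi(l_1l_2)(u_1^2-u_2^2)(v_1^2-v_2^2),\\
\square_{20}(n)&=\frac19\sum_{kl=n}\chi(l)\,uv\big(36+(u^2+5)(v^2+5)\big)\\
&\quad+\frac29\sum_{k_1l_1+k_2l_2=n}\chi(l_1l_2)\,u_1u_2v_1v_2(u_1^2-u_2^2)(v_1^2-v_2^2).
\end{align*}
For instance,
$$\square_{12}(3)=1304-56+512=1760,\qquad\square_{20}(3)=6440+120+2560=9120.$$
The next members of these families are formulas for $30$ and $42$ squares.

\subsection{An arbitrary number of squares}

For complex $N$ we define $\square_N(n)$ by \eqref{gf}. Since $\square(q)^N=\sum_p\binom Np(\square(q)-1)^p$, it is a polynomial in $N$.

In \eqref{mf}, the kernel is evaluated only at non-zero integers congruent to $\beta$ modulo $2$. If $u$ is such an integer, then $|u|=\beta+2c$ with $c\geq0$, and \eqref{ms} gives
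\begin{equation}\label{du}
M_{2j+\ep}(u)=\sgn(u)^\ep M_c(4j+2\ep+\beta).
\end{equation}
This is a polynomial of degree $c$ in $j$. Hence, for fixed $u$ and $v$ of this kind, the summand in \eqref{cd} is a polynomial in $j$ of degree $\frac12(|u|+|v|)-1$. By Newton's summation formula,
\begin{multline}\label{nk}
K_m(u,v)=\sum_{0\leq j\leq p<\frac12(|u|+|v|)}(-1)^{p-j}\binom m{p+1}\binom pj\\
\times(2j+\ep+1)^{\beta-1}M_{2j+\ep}(u)M_{2j+\ep}(v).
\end{multline}
The right-hand side is a polynomial in $m$ with rational coefficients. We take it as the definition of $K_m(u,v)$ for complex $m$.

For fixed $n$, the range of summation in \eqref{mf} is finite and independent of $m$. Thus both sides of \eqref{mf} are polynomials in $m$. By Theorem \ref{main} they agree at all positive integers, which proves the following result.

\begin{theorem}\label{all}
Let $r\in\{2,4,6,8\}$, let $N$ be any complex number and let $m$ be either solution of $4m(m-1)+rm=N$. Then \eqref{mf} holds for all $n>0$, with $K_m$ given by \eqref{nk}.
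\end{theorem}

For $r=4$, the irrationality of $m$ disappears from each term.

\begin{corollary}\label{rat}
Let $K_m$ be the kernel \eqref{nk} with $\beta=2$ and $\ep=0$. For all $N$ and all $n>0$,
\begin{multline*}
\square_N(n)=\sum_{s\geq1}8^s\sum_{\substack{k_1l_1+\dots+k_sl_s=n\\k_1>\dots>k_s}}\,\prod_{i=1}^s(-1)^{(k_i-1)(l_i-1)}k_i\\
\times\det_{1\leq i,j\leq s}\big(K_{\sqrt N/2}(2k_i,2k_j)\big).
\end{multline*}
Each determinant is a polynomial in $N$ with rational coefficients.
\end{corollary}

\begin{proof}
Only the last statement needs proof. By \eqref{du}, the polynomial $\kappa(m)=K_m(2k,2k')$ is characterized by $\kappa(0)=0$ and
$$\kappa(m+1)-\kappa(m)=(2m+1)M_{k-1}(4m+2)M_{k'-1}(4m+2).$$
By \eqref{ms}, $(-1)^{k+k'}\kappa(-m)$ has the same two properties, so it equals $\kappa(m)$. The signs cancel in the determinant, which is therefore even in $m$.
\end{proof}

For example, when $n=3$ the terms with $(k_1,\dots,k_s)=(1)$, $(3)$ and $(2,1)$ give
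$$\square_N(3)=2N+\frac{2N(4N^2-14N+19)}9+\frac{4N(N-4)(N+2)}9=8\binom N3.$$
For general $N$, the only bound on $s$ that we claim in Corollary \ref{rat} is the obvious one, $s(s+1)/2\leq n$.

\subsection{A formula for $2m^2$ squares}

Let $\beta=1$ and choose $S=\{0,1,\dots,m-1\}$ in \eqref{one}. The left-hand side is $z^{m^2}=\square(q)^{2m^2}$. On the right we write
$$\lambda(P)=2\sum_{k,l\in\mathbb Z,\ kl>0}\chi(|l|)\,q^{kl}P(2k+l,2k-l)$$
and apply Lemma \ref{fl}. This gives a short alternative to the identity stated in \cite[Theorem 6.1]{r2}.

\begin{corollary}\label{two}
With $\beta=1$, for positive integers $m$ and $n$,
\begin{multline*}
\square_{2m^2}(n)=\sum_{s=1}^m\frac{2^s}{s!}\sum_{\substack{k_1l_1+\dots+k_sl_s=n\\k_i,l_i\in\mathbb Z,\ k_il_i>0}}\chi(|l_1\dotsm l_s|)\\
\times\det_{1\leq i,j\leq s}\left(\sum_{p=0}^{m-1}M_p(2k_i+l_i)M_p(2k_j-l_j)\right).
\end{multline*}
\end{corollary}

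\section{A converse}

The bound $s\leq m$ in Theorem \ref{main} holds because $K_m$ is a polynomial of rank $m$. Here, the \emph{rank} of $K(u,v)$ is the least number of terms in an expression $K(u,v)=\sum_j\phi_j(u)\psi_j(v)$. One might hope to reach further values of $N$ with other polynomial kernels. We will show that this is impossible.

Put
$$A=t'''(0),\qquad C=(\log h)''(0).$$

\begin{lemma}\label{ode}
The series $z$, $A$ and $C$ are algebraically independent over $\mathbb C$. Moreover,
\begin{equation}\label{de}
t''=At+2z^4t^3,\qquad(\log h)''=C-z^4t^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{a1}, the function
$$H=\log h(x)+\log h(y)+\log\big(1+z^2t(x)t(y)\big)$$
satisfies $\partial_x^2H=\partial_y^2H$. Modulo $y^2$, this reads
$$(\log h)''(x)+z^2t''(x)y=C-z^4t(x)^2+\big(z^2At(x)+2z^6t(x)^3\big)y,$$
which is \eqref{de}.

Let $\rho_j=\vt_j''/\vt_j$ for $j=2,3,4$. Classically,
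$$\rho_4-\rho_3=\vt_2^4,\qquad\rho_3-\rho_2=\vt_4^4,\qquad\rho_2+\rho_3+\rho_4=\frac{\vt_1'''}{\vt_1'}=-E_2,$$
where $E_2=1-24\sum_kkq^{2k}/(1-q^{2k})$. The forms $\vt_2^4$ and $\vt_4^4$ freely generate the algebra of modular forms for $\Gamma(2)$, and $E_2$ is transcendental over that algebra \cite[Proposition 1]{kz}. Thus the $\rho_j$ are algebraically independent. By \eqref{k2} at $x=y=0$ and the definitions of $t$ and $h$,
$$z^2=\rho_4-\rho_2,\qquad A=4\rho_3-2\rho_2-2\rho_4,\qquad C=\rho_2+\rho_4.$$
These three linear forms are independent, which completes the proof.
\end{proof}

We grade the polynomial ring $R=\mathbb C[z,A,C]$ by giving $z$, $A$, $C$ the weights $1$, $2$, $2$. Solving \eqref{de} recursively shows that the coefficient of $x^{p+1}$ in $t$, and that of $x^p$ in $h^{\pm1}$, are homogeneous elements of $R$ of weight $p$. Hence $F_{ap}$ and $G_{ap}$ are homogeneous of weight $a-p$. By \eqref{ldu}, $\nu(u^av^b)$ is homogeneous of weight $\beta+a+b$.

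\begin{lemma}\label{min}
Let $a_1<\dots<a_m$ and $b_1<\dots<b_m$ be non-negative integers congruent to $\ep$ modulo $2$. Then
$$\det_{1\leq i,j\leq m}\big(\nu(u^{a_i}v^{b_j})\big)=z^{2m(m-1)+rm/2}P,$$
where $P\in R$ is not divisible by $z$.
\end{lemma}

\begin{proof}
We apply the Cauchy--Binet formula to \eqref{ldu}. It gives a sum over $p_1<\dots<p_m$, all congruent to $\ep$ modulo $2$, of non-zero constants times
$$\prod_{j=1}^mz^{\beta+2p_j}\det_{1\leq i,j\leq m}(F_{a_ip_j})\det_{1\leq i,j\leq m}(G_{b_ip_j}).$$
The displayed power of $z$ is smallest exactly when $p_j=2j-2+\ep$, and its exponent is then $2m(m-1)+rm/2$. It suffices to show that, for these $p_j$, neither determinant is divisible by $z$. We do this by assigning numerical values to $z$, $A$ and $C$, with $z=0$. The series $t$ and $h$ then become the corresponding solutions of \eqref{de}.

If $\beta=1$, take $(z,A,C)=(0,0,2)$. Then $t=x$, $f=e^{x^2}$ and $g=e^{-x^2}$. Writing $a_i=2c_i+\ep$, we have
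$$F_{a_ip_j}=\frac{c_i(c_i-1)\dotsm(c_i-j+2)}{c_i!},\qquad\det(F_{a_ip_j})=\frac{\prod_{i<j}(c_j-c_i)}{\prod_ic_i!}\neq0.$$
The same computation applies to $G$, apart from signs of rows and columns.

If $\beta=2$, take $(z,A,C)=(0,1,0)$. Then $t=\sinh x$ and $f=g=\cosh x$. The functions $\cosh x\,\sinh^{p_j}x$, $1\leq j\leq m$, span the same space as the functions
$$e^{(p_j+1)x}+(-1)^\ep e^{-(p_j+1)x},\qquad1\leq j\leq m.$$
Thus $\det(F_{a_ip_j})$ is a non-zero multiple of $\det((p_j+1)^{a_i})$. This is a generalized Vandermonde determinant with distinct positive nodes, so it is non-zero. The same holds for $G$.
\end{proof}

\begin{theorem}\label{conv}
Fix $r\in\{2,4,6,8\}$. Let $K\in\mathbb C[u,v]$ have rank $m$ and satisfy
$$K(-u,v)=K(u,-v)=(-1)^\ep K(u,v).$$
Let $N$ be a positive integer. If \eqref{mf} holds for all $n>0$ with $K$ in place of $K_m$, then $N=4m(m-1)+rm$.
\end{theorem}

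\begin{proof}
Write $K(u,v)=\sum_{j=1}^m\phi_j(u)\psi_j(v)$. As $m$ is minimal, the $\phi_j$ form a basis for the span of the polynomials $K(\,\cdot\,,v)$. In particular, they have parity $(-1)^\ep$. The corresponding statements hold for the $\psi_j$. By Lemma \ref{fl}, the hypothesis says that $\square(q)^N=D$, where
$$D=\det_{1\leq i,j\leq m}\Big(\delta_{ij}-\mu\big(\phi_i(u)\psi_j(v)\big)+\nu\big(\phi_i(u)\psi_j(v)\big)\Big)\in R.$$
Thus $D^2=z^N$. Unique factorization in $R$ shows that $N$ is even and $D=z^{N/2}$. In particular, $D$ is homogeneous.

By invertible constant row and column operations, we may replace the $\phi_i$ by monic polynomials of degrees $a_1<\dots<a_m$, and the $\psi_j$ by monic polynomials of degrees $b_1<\dots<b_m$. The $(i,j)$ entry is then $\nu(u^{a_i}v^{b_j})$ plus terms of lower weight. Hence the component of $D$ of weight $\sum_i(\beta+a_i+b_i)$ is a non-zero multiple of the determinant in Lemma \ref{min}. This component is non-zero, so it is all of $D$. Comparing powers of $z$ gives $N=4m(m-1)+rm$.
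\end{proof}

\section{Schur $Q$-polynomials at roots of unity}

Theorem \ref{conv} does not exclude weights that also depend on the residue classes of the summation variables. Rosengren \cite[\S 6]{r2} suggested looking for further formulas by letting the variables in his pfaffians tend to fractional powers of $q$. We will see that the computation is short if one uses roots of unity instead.

For $\kappa\in\mathbb Z^p$ and $p\leq L$, the Schur $Q$-polynomial $Q_\kappa$ is the symmetric Laurent polynomial
$$Q_\kappa(x_1,\dots,x_L)=\frac{2^p}{(L-p)!}\sum_{\sigma\in S_L}\sigma\Bigg(x_1^{\kappa_1}\dotsm x_p^{\kappa_p}\prod_{i=1}^p\prod_{j=i+1}^L\frac{x_i+x_j}{x_i-x_j}\Bigg).$$
Write $(a)_\infty=\prod_{j\geq0}(1-aq^j)$, so that $\square(-q)=(q)_\infty/(-q)_\infty$. In this section, $\ep\in\{0,1\}$ denotes the parity of $L$. By \cite[Theorem 5.5]{r2}, if $|x_1|=\dots=|x_L|=1$, then
\begin{multline}\label{ros}
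\frac1{\square(-q)^\ep}\prod_{i,j=1}^L\frac{(qx_i/x_j)_\infty}{(-qx_i/x_j)_\infty}=\sum_{s=0}^{\lfloor L/2\rfloor}\frac{(-1)^{\ep s}}{2^s}\\
\times\sum_{k_1>\dots>k_s}\,\prod_{i=1}^s\frac{(-q)^{k_i}}{1+(-1)^\ep q^{k_i}}\,Q_{(k_1,\dots,k_s,-k_s,\dots,-k_1)}(x_1,\dots,x_L).
\end{multline}
The logarithm of the left-hand side is
\begin{equation}\label{lg}
-2\sum_{j\geq1\text{ odd}}\Big(\big|x_1^j+\dots+x_L^j\big|^2-\ep\Big)\frac{q^j}{j(1-q^j)}.
\end{equation}
We therefore only need to control the absolute values of the odd power sums.

\begin{theorem}\label{roots}
Let $d$ be an odd positive integer, let $a\geq1$ and $b\geq0$ be integers with $a+b$ even, and let $\delta\in\{0,1,-1\}$. Put
$$N=d(a^2+b^2)+2\delta a,\qquad L=d(a+b)+\delta,\qquad\ep=|\delta|.$$
Let $X=(x_1,\dots,x_L)$ consist of $a+\delta$ copies of $1$, $a$ copies of each other solution of $x^d=1$, and $b$ copies of each solution of $x^d=\ii$. Then, for $n>0$,
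\begin{multline*}
\square_N(n)=\sum_{s=1}^{\lfloor L/2\rfloor}\frac{(-1)^{\ep s}}{2^s}\sum_{\substack{k_1l_1+\dots+k_sl_s=dn\\k_1>\dots>k_s}}\,\prod_{i=1}^s(-1)^{(k_i-1+\ep)(l_i-1)}\\
\times Q_{(k_1,\dots,k_s,-k_s,\dots,-k_1)}(X).
\end{multline*}
\end{theorem}

\begin{proof}
Let $j$ be odd. If $d\nmid j$, then $x_1^j+\dots+x_L^j=\delta$, and the corresponding term in \eqref{lg} vanishes. If $d\mid j$, the power sum is $\delta+da\pm\ii db$, whose squared absolute value is $\ep+dN$. Thus \eqref{lg} equals
$$-2N\sum_{j\geq1\text{ odd}}\frac{q^{dj}}{j(1-q^{dj})}=N\log\square(-q^d).$$
Now replace $q$ by $-q$ in \eqref{ros}. Since $d$ is odd, the left-hand side becomes $\square(q^d)^N$. On the right we expand
$$\frac{q^k}{1+(-1)^\ep(-q)^k}=\sum_{l=1}^\infty(-1)^{(k-1+\ep)(l-1)}q^{kl}$$
and take the coefficient of $q^{dn}$.
\end{proof}

For example, $d=a=b=1$ and $\delta=0$ give $X=(1,\ii)$. Since $Q_{(k,-k)}(1,\ii)=8\chi(k)$, we recover \eqref{j2}.

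We finally go through the cases of Rosengren's problem. We denote the divisor by $D=2^ed$, with $d$ odd.

\emph{$4m^2/D$ squares, where $2m=cD$}: Take $\delta=0$ and
$$(a,b)=\begin{cases}(2^{e/2}c,\ 0),&e\text{ even},\\(2^{(e-1)/2}c,\ 2^{(e-1)/2}c),&e\text{ odd}.\end{cases}$$
Then $a+b$ is even, since $c$ is even when $e=0$. We have $N=Dc^2=4m^2/D$ and $L\leq2m$, so Theorem \ref{roots} gives a formula with $s\leq m$. The choice $D=2m$ covers every even number of squares.

\emph{$4m(m+1)/D$ squares, where $2m+1=cD+\delta$ and $\delta=\pm1$}: The number of squares is $Dc^2+2\delta c$. If $4\nmid D$, the same choice of $(a,b)$ has $a=c$ and $L=2m+1$, and Theorem \ref{roots} again gives a formula with $s\leq m$. If $4\mid D$, we write
$$Dc^2+2\delta c=\left(\frac D4-1\right)4c^2+(4c^2+2\delta c).$$
By Theorem \ref{det}, the corresponding power of $\square(q)$ is a product of $D/4$ determinants of order $c$, one of which belongs to the new families. Expanding each of them by Theorem \ref{main} gives a formula with $s\leq cD/4\leq(m+1)/2$.

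\end{document}
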